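# Stability and Friction Law of the Time Developing Turbulent Boundary Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of the time-developing turbulent boundary layer (TD-TBL) proposed by L'vov, Pomyalov, Ferrante and Elghobashi, without assuming self-similarity. For all positive model coefficients the similarity equations have exactly one solution. For the standard coefficients this solution is a local nonlinear attractor: every regular solution that starts near it at large Reynolds number converges to it, with error $O(1/\ln t^+)$. The time-averaged wall shear stress is then $[\kappa V_\infty/(\ln t^++C)]^2$ with $1.23<C<1.38$. The relative error of this law is $O(1/\ln^2t^+)$, one order beyond the earlier "logarithmic accuracy".

**Formulation of the problem.** An incompressible fluid of viscosity $\nu$ above a flat plate is given the velocity $V_\infty$ at $t=0$, and a turbulent layer grows from the plate. L'vov, Pomyalov, Ferrante and Elghobashi [1] described this flow by a Minimalist Model (Min-Model). They assumed that the profiles factorize into functions of $t$ and of $z/\mathcal Z(t)$, where $z$ is the distance from the wall and $\mathcal Z$ is the width of the layer. They approximated the stress profile by a polynomial and found the wall stress
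$$\tau_*\simeq[\kappa V_\infty/\ln t^+]^2,\qquad t^+=\tau_*t/\nu ,$$
with terms of order unity dropped against $\ln t^+$. Here we construct the factorized solution exactly, prove that the evolution approaches it, and determine the dropped term.

Self-similar layers for special programs of wall motion go back to Crow [2]. Logarithmic friction laws with an additive constant are classical in formal matched asymptotics [3]. Simulations of the TD-TBL [4] support similarity, and Biau [5] built it into a forced Navier–Stokes problem, for which Wynn et al. [6] proved a constant upper bound on the friction coefficient.

Within turbulence closures, convergence to similarity is known for a shear-free burst, which obeys a single equation [7]. The stability of self-similar mixing layers was examined in [8]. For a coupled system of mean velocity and turbulence energy, Mielke [9] proved relaxation to equilibrium in bounded domains and conjectured self-similar spreading. We know of no earlier proof of convergence for a growing turbulent wall layer.

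**Definitions and Model Equations.** Above the buffer sub-layer the viscous stress is neglected, as in [1]. The mean velocity $V$, Reynolds stress $\tau$ and turbulence kinetic energy $K$ obey
$$V_t=\tau_z,\qquad K_t+\frac{bK^{3/2}}{z}-d\,(z\sqrt K K_z)_z=\tau V_z,\qquad \tau=c^2K. \tag{1}$$
The last relation is that of [10], and the von Kármán constant is $\kappa=c^3/b$. We set
$$T=2\kappa t,\quad v=\kappa V,\quad w=\sqrt\tau,\quad \mu=\frac{4c^4}{b^2},\quad \epsilon=\frac{2d}{b},\quad m=\frac{\mu}{2\epsilon}.$$
Equations (1) become
$$v_T=ww_z,\qquad \mu w_T=w\Big(v_z-\frac wz\Big)+\epsilon\big[(zww_z)_z+zw_z^2\big]. \tag{2}$$

We solve them for $z>z_1=50\nu/u$, where $u(t)$ is the explicit friction velocity defined in Eq. (9) below. The actual wall stress is $\tau_*(t)=\tau(z_1,t)$.

Only one condition can be imposed at $z_1$, and we use the energy form of the von Kármán law. The total energy flux toward the wall, $\tau V+dz\sqrt KK_z$, is set equal to the dissipation in an equilibrium wall layer, $\tau^{3/2}[\kappa^{-1}\ln(z_1\sqrt\tau/\nu)+B]$. Thus
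$$v+\epsilon zw_z=\mathcal W(w)\equiv w\max\{0,\ \ln(z_1w/\nu)+\kappa B\}\quad\text{at } z=z_1. \tag{3}$$
When the diffusive flux vanishes, this is the log-law used in [1].

We call a solution *regular* if $v$ and $w$ are locally Lipschitz and there is a non-receding front with the following properties. Below it the solution is classical and $w>0$. Above it $w=0$ and $v=v_\infty\equiv\kappa V_\infty$. As is usual in energy-stability theory, we take the existence of such a solution of the initial-value problem as given.

**Exact factorized solution.** In this section $b,c,d$ are any positive numbers. For constant $u$, put $y=z/(uT)$ and
$$w=uq(y),\quad v=v_\infty-uU(y),\quad P=-q',\quad U=\int_y^Y qP\,\frac{dy}{y},$$
where $Y$ is the unknown edge of the layer. Equations (2) reduce to
$$-\epsilon(yq^2P)'=\mu yqP-q^3(P-1)/y, \tag{4}$$
with $q(0)=1$, $q>0$ for $y<Y$, and $q=qP=0$ at $Y$. These are the similarity equations of [1], whose variables are $\zeta=y/Y$, $k=q^2$ and $\zeta s=qP$. The growth rate in $d\mathcal Z/dt=\alpha u$ is $\alpha=2\kappa Y$.

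As for other nonlinear diffusion problems [11], scale invariance lowers the order. With $\xi=q/y$ we have $d\xi/d\ln y=-(\xi+P)$, and Eq. (4) becomes
$$N[P]\equiv\xi(\xi+P)\frac{dP}{d\xi}-\xi P+2P(P-m)+\frac{(P-1)\xi^2}{\epsilon}=0. \tag{5}$$

*a. Existence.* Equation (5) has the form $\xi P_\xi=\Omega(\xi,P)$, with $\Omega$ analytic near $(0,m)$, $\Omega(0,m)=0$ and $\Omega_P(0,m)=-2$. Since $-2$ is not a positive integer, the Briot–Bouquet theorem [12] gives an analytic solution
$$P=m+\frac\xi3-\frac{1}{4m}\Big(\frac13+\frac{m-1}{\epsilon}\Big)\xi^2+\dots \tag{6}$$

As $\xi$ increases, $P$ cannot cross from below a curve on which $N>0$, or from above a curve on which $N<0$. The constant $\min(1,m)$ has $N<0$. A constant $P_0>\max(1,m)$ has $N>0$ if $\epsilon P_0<8(P_0-m)(P_0-1)$. So $P$ extends to all $\xi>0$ and stays between positive constants.

At large $\xi$, Eq. (5) reads $\epsilon P_\xi=-(P-1)+O(1/\xi)$, whence $P-1=O(1/\xi)$. The profile is therefore
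$$y=\frac{e^{-I(\xi)}}{1+\xi},\quad q=\xi y,\quad I(\xi)=\int_\xi^\infty\frac{(P-1)\,d\xi}{(1+\xi)(\xi+P)},\quad Y=e^{-I(0)}. \tag{7}$$
It satisfies all the boundary conditions, and $qP=1+O(y)$ near the wall. From $U=\int\xi\,dq=\xi^2y-\int_0^\xi\xi y\,d\xi$ and $I=O(\xi^{-2})$ we find
$$U=-\ln y+A+O(y),\qquad A=-1+\int_0^\infty\xi\Big[\frac1{1+\xi}-y(\xi)\Big]d\xi. \tag{8}$$

*b. Uniqueness.* For any solution, integration of Eq. (4) from $y$ to $Y$ gives
$$P=m-\frac{q^2}{4\epsilon y^2}+\frac1{\epsilon yq^2}\int_y^Y\Big(\frac{\mu q^2}2+\frac{q^3}y+\frac{q^4}{4y^2}\Big)dy.$$
Thus $P>0$ near $Y$, so $q$ decreases there and the last term is $O(Y-y)$. Hence $P\to m$ at the edge.

The difference $h$ of two solutions of Eq. (5) with this limit obeys $\xi h_\xi=[-2+o(1)]h$. It would diverge as $\xi\to0$ unless $h\equiv0$. Any solution therefore coincides with a rescaling $\lambda q(y/\lambda)$ of (7), first near its edge and then everywhere. The condition $q(0)=1$ fixes $\lambda=1$.

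**Beyond "logarithmic accuracy".** From now on we use the values for which the profile was computed in [1]: $b=0.36$, $c=0.53$, $d=0.07$ and $B=5.2$. They give $\kappa\approx0.4135$, $\epsilon=7/18$, $\mu\approx2.4353$ and $m\approx3.1311$.

At constant $V_\infty$ the friction velocity must decrease slowly. We define a reference flow by
$$\bar w=uq(z/\Lambda),\qquad \bar v=v_\infty-uU(z/\Lambda),$$
with $q=U=0$ beyond $Y$ and
$$\frac{d\Lambda}{dT}=u,\qquad L\equiv\frac{\kappa V_\infty}{u}=\ln\frac{u\Lambda}\nu+\kappa B+A. \tag{9}$$
Then $\Lambda\propto Le^L$ and $dT\propto L(L+1)e^L\,dL$. With $\mathcal Z=Y\Lambda$ and a virtual origin $t_v$, integration gives
$$\frac{u^2(t-t_v)}\nu=\Big(1-\frac1L+\frac1{L^2}\Big)e^{L-C},\quad \frac{u\mathcal Z}\nu=\alpha e^{L-C},\quad C=\kappa B+A+\ln2\kappa. \tag{10}$$
The Appendix shows that
$$0.397<\alpha<0.422,\qquad 1.23<C<1.38. \tag{11}$$

The reference flow is not an exact solution. We measure the distance of a true solution from it by
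$$\Delta^2(t)=\frac1{u^2\Lambda}\int_{z_1}^\infty\big[(v-\bar v)^2+(w-\bar w)^2\big]dz.$$
The next two sections prove our main result.

*There are positive constants $\Delta_*,L_*,M,\gamma$ with the following property. Suppose that at time $t_0$ a regular solution has $L\ge L_*$, $\Delta\le\Delta_*$, and $w\ge\bar w/2$ for $z\le\mathcal Z/2$. Then, as long as it exists,*
$$\Delta(t)\le M\Big\{\Delta(t_0)\Big[\frac{\mathcal Z(t_0)}{\mathcal Z(t)}\Big]^\gamma+\frac1{L(t)}\Big\}. \tag{12}$$
*If it exists for all time, then as $t\to\infty$,*
$$\int_t^{2t}\tau_*\,dt=\big[1+O(L^{-2})\big]\int_t^{2t}u^2\,dt,\qquad u^2=\Big[\frac{\kappa V_\infty}{\ln(u^2t/\nu)+C}\Big]^2\big[1+O(L^{-2})\big]. \tag{13}$$

The second formula in (13) is immediate from (10). The initial front may lie on either side of $\mathcal Z$, and no smallness of derivatives is required.

**Stability of the factorized solution.** We use the relative entropy method [13]. The natural relative entropy of Eqs. (2) contains $-\bar w^2\ln(w/\bar w)$, which is infinite whenever the true front lags behind $\mathcal Z$. We therefore modify it in the outer part of the layer.

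At each instant we take units $u=\Lambda=1$. A prime denotes $\partial/\partial y$, and
$$\theta=\ln\Lambda,\qquad \beta=\frac{d\ln u}{d\theta}=-\frac1{L+1},\qquad y_1=\frac{z_1}\Lambda\propto e^{-L}.$$
Let $\delta v=v-\bar v$ and $\psi=w-q$. For $y<Y$ let
$$\rho=w/q,\quad \phi=\rho-1,\quad \phi_+=\max(\phi,0),\quad \phi_-=\min(\phi,0),\quad \psi_\pm=q\phi_\pm.$$
The subscript 1 marks values at $y_1$. The constants $M$, $\gamma$ and those implied by $\lesssim$ may change from line to line. They do not depend on the solution or on $L\ge L_*$.

*a. Relative entropy.* Put
$$F_0=\tfrac12(\rho^2-1)-\ln\rho,\qquad F_e=\begin{cases}\phi^2,&\rho\le1,\\ F_0,&\rho\ge1,\end{cases}\qquad F=(1-\sigma)F_0+\sigma F_e.$$
Here $\sigma$ is a smooth step of fixed shape. At a time $\theta_n$ it is placed so that it rises from 0 at $z=\mathcal Z/4$ to 1 at $z=\mathcal Z/2$. It is then *held fixed in $z$* for $\theta_n\le\theta\le\theta_n+2$.

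With $j=\min(1,1/\rho)$, define
$$\mathcal H=\int_{y_1}^\infty\delta v^2dy+\mu\int_{y_1}^Yq^2F\,dy+\frac\mu2\int_Y^\infty w^2dy,$$
$$\mathcal D=\int_{y_1}^Yyqj\psi'^2dy+\int_{y_1}^\infty\psi^2(w+q)\frac{dy}y+\mathcal D_1,$$
$$\mathcal D_1=\big\{(w^2-q^2)[\mathcal W(w)-\mathcal W(q)]+|\beta|y\,\delta v^2\big\}_{y_1}.$$
Since $F\ge F_e\ge\phi^2/2$, we have $\Delta^2\lesssim\mathcal H$. At $t_0$ the hypothesis $w\ge\bar w/2$ also gives $\mathcal H\lesssim\Delta^2$.

The function $\mathcal W$ is convex, with $\mathcal W(0)=0$ and $\mathcal W(1)>6$. Hence $\mathcal D_1\ge5\phi_1^2$ for large $L$.

The largest deficit of turbulence, $\eta=\max|\psi_-|\le1$, satisfies
$$\eta^3\lesssim\mathcal D. \tag{14}$$
Indeed, $|\psi_-|\le q$, so the maximum lies in the interval where $q\ge\eta/2$. This interval has length at least 1 in the variable $\ln y$. The Sobolev inequality on it gives $\eta^2\lesssim\int(\psi_-^2/y+y\psi_-'^2)\,dy\lesssim\mathcal D/\eta$.

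*b. Entropy balance.* We differentiate $u^2\Lambda\mathcal H$ in $T$, using $\bar w_T=yP+\beta q$ and $\bar v_T=qq'-\beta U$. The second of Eqs. (2) holds weakly across the front, where $ww_z$ vanishes. It is multiplied by $qF_\rho$, continued as $w$ for $y>Y$, which is a Lipschitz function.

The region $y>Y$ contributes only $-\int w^3dy/y$. For $y<Y$ we use the identities
$$\rho F_\rho=\rho^2-1+\sigma\phi_-^2,\qquad \Gamma\equiv\rho F_{\rho\rho}-F_\rho\ge2j,\qquad \rho\Gamma=\partial_\rho(2\phi+\sigma\phi_-^2).$$
There are three groups of terms.

(i) The terms containing $\delta v'$ combine into $\int\sigma\psi_-^2\,\delta v'\,dy$.

(ii) The remaining production, the dissipation and the motion of the reference flow give
$$\int\big[\xi q^2\rho F_\rho(P-\rho)+\mu q(yP+\beta q)(2F-\rho F_\rho)+2\beta U\delta v\big]dy.$$

(iii) Diffusion gives $-\epsilon\int yq^2(\Gamma\rho'+\sigma'\phi_-^2)\,w'\,dy$. Since $w'=q\rho'-P\rho=\psi'-P$, this equals
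$$\epsilon\int\big[-yq^3\Gamma\rho'^2+yq^2P(2\phi+\sigma\phi_-^2)'-y\sigma'\psi_-^2\psi'\big]dy.$$
We integrate the middle term by parts using Eq. (4). Nothing arises at $Y$, because $q\phi$ is bounded.

By Eq. (3), the boundary terms at $y_1$ are $-(w^2-q^2)[\mathcal W(w)-\bar v]-2\epsilon yq^2P\phi$. Equations (8) and (9) give $\bar v_1=\mathcal W(q_1)+O(y_1)$. The rise of $z_1$ contributes at most $-|\beta|y_1\delta v_1^2$. Collecting all terms,
$$\frac{d\mathcal H}{d\theta}\le-\int\delta v^2dy-\int_Y^\infty\Big(\frac{\mu w^2}2+\frac{w^3}y\Big)dy-J-\mathcal D_1+R, \tag{15}$$
where
$$J=\int_{y_1}^Y\Big\{2\epsilon yq^3j\rho'^2+\mu q^2F-\mu yqP(2F-\phi^2)+\xi q^2\big[(3-P)\phi^2+\phi^3+\sigma\phi_-^3\big]\Big\}dy,$$
$$\begin{aligned}R={}&-\int\big[\delta v\,(\sigma\psi_-^2)'+\epsilon y\sigma'\psi_-^2\psi'\big]dy\\&+\beta\int\big[2U\delta v+\mu q^2(2F-\rho F_\rho)\big]dy-2\beta\mathcal H+O(y_1)(1+\phi_1^2).\end{aligned}$$

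On the support of $\sigma$, $y$ is bounded below. Also $\psi_-^2\le\eta q$, $|2F-\rho F_\rho|\lesssim\sqrt F+F$, and $U$ is square integrable. The Cauchy–Schwarz inequality then gives
$$|R|\lesssim\sqrt\eta\,\big(\mathcal H+\sqrt{\mathcal H\mathcal D}\big)+\frac{\sqrt{\mathcal H}+\mathcal H}L+y_1(1+\mathcal D_1). \tag{16}$$

*c. Cancellation at the front.* The first and third terms of $J$ have opposite signs and compete near $Y$. To combine them we introduce $G=2F_e-\phi^2$, for which $G_\rho=2j\phi$. For $\phi\le0$ we have $G=\phi^2$. For $\phi>0$ we have $G=2(\phi-\ln\rho)$, and therefore
$$j\phi^2\le G\le F\le\phi^2,\qquad \phi^2-G\le\tfrac23\phi^3.$$

Substituting $q\rho'=\psi'+P\phi$, we find
$$q^3j\rho'^2=qj\psi'^2+q^2PG'-qP^2j\phi^2\ \ge\ qj\psi'^2+q^2PG'-qP^2G.$$
We integrate the $G'$ term by parts with Eq. (4), noting that $q^2G\to0$ at $Y$. Using $1\le P\le3.21$ (see Appendix), we obtain
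$$\begin{aligned}J\ge\int_{y_1}^Y\Big\{&2\epsilon yqj\psi'^2+Wq^2G+\mu q^2(F-G)\\&+\frac{\frac12\psi_+^3+(1+\sigma)\psi_-^3}{y}-2\mu yqP(F-F_e)\Big\}dy-O(y_1)\phi_1^2,\end{aligned} \tag{17}$$
with
$$W=\mu+(5-3P)\xi+2\epsilon P(m-P)/\xi.$$

*d. Two estimates.* The first holds for any state. Equation (6) and $P-1=O(1/\xi)$ give $W\ge2\xi-M$. Since $|\psi_-|\le q$ and $\sigma\xi$ is bounded, the term with $\psi_-^3$ is at least $-(\xi+M)\psi_-^2$. The difference $F-F_e$ vanishes for $y\ge Y/2$, so the last term of the integrand is at least $-Mq^2F$. Equations (15)–(17) thus give
$$\frac{d\mathcal H}{d\theta}\le-\gamma\mathcal D+M\mathcal H+ML^{-2}. \tag{18}$$

The second estimate removes $M\mathcal H$ when $\eta$ is small. The potential $W$ need not be positive, so we borrow from the gradient term, as in the proof of Hardy's inequality. The Appendix shows that
$$f=-q\Big[\frac65-\frac{(P-1)^2}6\Big]\le0\quad\text{satisfies}\quad \Phi\equiv W+f'-\frac{f^2}{2\epsilon yq}\ge\frac{1+\xi}{56}. \tag{19}$$

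We add to (17) the quantity $\int(fq^2G)'dy+(fq^2G)_1$, which is zero. Its boundary part is at least $-\frac65\phi_1^2\ge-\mathcal D_1/4$. Its integrand is
$$(fq^2G)'=f'q^2G+2fj\psi\psi'-2fqP(G-j\phi^2)\ \ge\ f'q^2G+2fj\psi\psi'.$$
Completing the square in $\psi'$ and using $j\psi^2\le q^2G$ replaces $W$ by $\Phi$. Because $f^2/(2\epsilon yq)\le2\xi$, the margin in (19) lets us keep a fixed fraction of the gradient term.

The positive terms now control both $\mathcal H$ and $\mathcal D$. The two negative terms in the integrand of (17) contribute $O(\eta)(\mathcal H+\mathcal D)$, since $1/y\lesssim1+\xi$ and $F_0=F_e[1+O(\eta)]$ for $y\le Y/2$. With (16) we get, for small $\eta$ and large $L$,
$$\frac{d\mathcal H}{d\theta}\le-\gamma(\mathcal H+\mathcal D)+ML^{-2}. \tag{20}$$

By (14), this holds whenever $\mathcal D$ is below some constant $\mathcal D_*$. If $\mathcal D\ge\mathcal D_*$, it follows from (18), provided $\mathcal H$ is small compared with $\mathcal D_*$. So (20) holds for *every* state with $\mathcal H$ below a constant $\mathcal H_*$.

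*e. Iteration.* Suppose that $\mathcal H_n\equiv\mathcal H(\theta_n)$ and $L^{-2}$ are small compared with $\mathcal H_*$. Then (20) keeps $\mathcal H$ below $\mathcal H_*$ until $\theta_n+2$, and over this interval $\int\mathcal D\,d\theta\lesssim\mathcal H_n+L^{-2}$.

There is consequently a time $\theta_{n+1}\in[\theta_n+1,\theta_n+2]$ at which $\mathcal D$, and hence $\eta$, is small. We reposition $\sigma$ at that time. Then $w>0$ for $z\le\mathcal Z/2$, and this region stays turbulent because the front does not recede.

Repositioning multiplies $\mathcal H$ by at most $1+O(\eta)\le e^{\gamma/2}$, so
$$\mathcal H_{n+1}\le e^{-\gamma/2}\mathcal H_n+ML^{-2}.$$
Smallness is therefore preserved. Since $0<dL/d\theta<1$, iteration gives
$$\mathcal H(\theta)+\int_\theta^{\theta+1}\mathcal D\,d\theta\ \lesssim\ \mathcal H_0\,e^{-\gamma(\theta-\theta_0)/4}+L^{-2}, \tag{21}$$
which proves (12).

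**Wall shear stress.** The profiles are accurate to $O(1/L)$. The wall stress gains another factor $1/L$, because a change in it alters the dissipation throughout the log-layer.

Let $\langle\cdot\rangle$ denote the time integral over $[T,2T]$, in units where $u=\Lambda=1$ at time $T$. In this window $u=1+O(1/L)$ and $v_\infty=L$. For large $T$, Eq. (21) gives $\mathcal H\lesssim L^{-2}$ and $\langle\mathcal D\rangle\lesssim L^{-2}$. We have to estimate $g=\langle w_1^2-\bar w_1^2\rangle$.

Put $z_2=z_1(2T)$. For fixed $z\in[z_2,1]$, the momentum balance is
$$\frac d{dT}\int_{z_1}^z\delta v\,dz=\tfrac12\big[w^2-\bar w^2\big]_{z_1}^z+u_T\int_{z_1}^zU\,dz-\dot z_1\delta v_1.$$
We integrate in time and apply Cauchy–Schwarz to the three terms without $w$. This gives
$$\langle w^2-\bar w^2\rangle(z)=g+O(\sqrt z/L). \tag{22}$$

Next, let $E=(v_\infty-v)^2+\mu w^2/2$. Equations (2) and (3) give the energy balance
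$$\frac d{dT}\int_{z_1}^\infty E\,dz=\big[v_\infty-\mathcal W(w_1)\big]w_1^2-\int_{z_1}^\infty w^3\frac{dz}z-\dot z_1E_1.$$
The reference flow satisfies it up to $O(1/L)$, and the two total energies differ by $O(\sqrt{\mathcal H})$. The terms $w_1^2\mathcal W(w_1)$ differ by $O(\sqrt{\mathcal D_1}+\mathcal D_1)$, and $\dot z_1E_1=O(Ly_1+\mathcal D_1)$. Subtraction gives
$$Lg=\Big\langle\int_{z_1}^\infty(w^3-\bar w^3)\frac{dz}z\Big\rangle+O(1/L). \tag{23}$$

Now write
$$w^3-\bar w^3=\tfrac32\bar w(w^2-\bar w^2)+(w-\bar w)^2\big(w+\tfrac12\bar w\big).$$
The second term contributes $O(\langle\mathcal D\rangle)$. In the first we restrict the integral to $[z_2,1]$ and replace the factor $\bar w=1+O(z+1/L)$ by 1. Both steps cost $O(1/L)$ by Cauchy–Schwarz, because $\langle\int(w-\bar w)^2dz/z\rangle\lesssim L^{-2}$.

Since $\ln(1/z_2)=L+O(1)$, Eqs. (22) and (23) yield
$$Lg=\tfrac32\,[L+O(1)]\,g+O(1/L).$$
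Thus $g=O(L^{-2})$. As $\bar w_1^2=u^2[1+O(y_1)]$, this proves (13).

**Comparison with the earlier Min-Model results.**

*a. Wall shear stress.* The formula of [1] is (13) with $C$ omitted. Since $C>0$, its relative error is indeed of order $1/L$. At $\ln t^+=10$ the omitted factor $(1+C/\ln t^+)^2$ lies between 1.26 and 1.30.

*b. Width and Reynolds stress.* The polynomial approximation of [1] corresponds to $\alpha\approx0.41$, which lies inside (11). The exact stress profile behaves as $1-2Y\zeta$ near the wall and as $m^2Y^2(1-\zeta)^2$ near the edge. This confirms the linear and quadratic regions described there.

*c. Mean streamwise velocity.* At the edge of the layer, $\kappa V/u$ exceeds the log-law by $A-\ln Y<0.15$. The wake of measured spatial boundary layers [14] corresponds to about 1.1. The weak wake noticed in [1] is thus a property of Eqs. (1), and no better approximation of their solution can remove it.

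**Summary.** The factorized solution of the Min-Model exists, is unique, and for the standard coefficients attracts nearby regular solutions at large Reynolds number. This gives the friction law with its additive constant and a relative error $O(1/\ln^2t^+)$.

The attraction is local, and we have not evaluated the thresholds $\Delta_*$ and $L_*$. Convergence from arbitrary initial data remains open, as does existence of regular solutions of the initial-value problem. The results concern the closure (1), and do not cover the variant of [1] with a saturated outer scale.

**Appendix.** Here we derive (19) and (11).

*a. The inequality (19).* The constant $3.21$ satisfies $\epsilon P_0<8(P_0-m)(P_0-1)$. On the line $m+\xi/3$ we have $N=\xi^2[1/3+(P-1)/\epsilon]>0$, and by (6) the solution starts below this line. Hence
$$1\le P\le\min(3.21,\ m+\xi/3).$$

Put $p=P-1$. Equation (5) gives $qP'=p\xi^2/\epsilon-\xi P-2P(m-P)$. With $\epsilon=7/18$ we obtain
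$$\Phi=\mu+Pr+\frac{7P(m-P)}{9\xi}+\Big[\frac{26}{175}+p^2\Big(\frac{19}{105}-\frac{p^2}{28}\Big)\Big]\xi+Q,$$
where
$$r=\tfrac65-\tfrac23(m-1)p+\tfrac12p^2,\qquad Q=\tfrac67(p\xi)^2-\tfrac{10}3p\xi\ \ge\ -3.241.$$
The square bracket exceeds $1/7=1/8+1/56$ for $p\le2.21$. The parabola $r$ has its minimum, which exceeds $0.19$, near $p=1.42$. Also $r(0.5)>0.61$, $r(1)>0.279$, $r(1.9)>0.305$ and $r(m-1)>0.443$. There are three cases.

1. If $p\le1.9$, then $Pr\ge0.38$ and $\frac79P(m-P)\ge0.52$. Since $0.52/\xi+\xi/8\ge0.5$, we get $\Phi-\xi/56\ge2.435+0.38+0.5-3.241>0.07$.

2. If $1.9\le p\le m-1$, then $Pr\ge0.88$ and the third term of $\Phi$ is non-negative. The same bound follows.

3. If $P>m$, then $\mu+Pr\ge3.82$. For $\xi\ge1/2$ the third term is at least $-0.40$. For $\xi\le1/2$ it is at least $-7P/27\ge-0.84$, while $p\xi\le1.105$ gives $Q\ge-2.64$. In both cases $\Phi-\xi/56>0.17$.

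This proves (19).

*b. The constants $\alpha$ and $C$.* We enclose $P$ between two polygons $P_\pm$ with the vertices below. Beyond the last vertex they continue as $1+\lambda/(1+\xi)$, with $\lambda=0.99$ for $P_+$ and $\lambda=0.35$ for $P_-$.

| $\xi$ | 0 | 0.75 | 1.4 | 2.8 | 4 | 5 | 8 |
|---|---|---|---|---|---|---|---|
| $P_+$ | 3.21 | 3.21 | 2.95 | 1.97 | 1.49 | 1.29 | 1.11 |
| $y$ | 0.481 | 0.390 | 0.334 | 0.245 | 0.194 | 0.164 | 0.110 |

| $\xi$ | 0 | 0.5 | 1.2 | 3 | 4 | 6 |
|---|---|---|---|---|---|---|
| $P_-$ | 3.13 | 3.13 | 2.85 | 1.68 | 1.26 | 1.05 |
| $y$ | 0.508 | 0.438 | 0.365 | 0.242 | 0.197 | 0.142 |

On a segment $a-s\xi$, $N$ is the cubic
$$2a(a-m)-\big[a+s(5a-2m)\big]\xi+\Big[3s^2+\frac{a-1}\epsilon\Big]\xi^2-\frac s\epsilon\,\xi^3.$$
Evaluation at the endpoints and critical points of each segment gives $N[P_+]>0>N[P_-]$. On the tails, $N[P_+]\ge1.26\,\xi-6.5>0$ and $N[P_-]\le(0.35/\epsilon-1)\xi<0$. Since $P_-(0)<m<P_+(0)$, it follows that $P_-<P<P_+$.

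By (7) and (8), $y(\xi)$ decreases and $A$ increases when $P$ increases. For $P_\pm$ the integrals are elementary. On the tails $y=[(1+\xi)^2+\lambda]^{-1/2}$, and on a segment $y\propto[a+(1-s)\xi]^{-1/(1-s)}$. These formulas give the rounded values of $y$ in the tables.

For $P_+$ we find $\int_0^8\xi y\,d\xi\approx5.447$, and the tail adds $0.052$ to (8). For $P_-$ we find $\int_0^6\xi y\,d\xi\approx3.797$, and the tail adds $0.023$. Rounding outward,
$$0.48<Y<0.51,\qquad -0.73<A<-0.59.$$
With $\alpha=2\kappa Y$ and $\kappa B+\ln2\kappa\approx1.9606$, these bounds give (11).
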